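# On the norm of the Bethe vacuum of the massless XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-volume asymptotics of the norm of the vacuum Bethe vectors of the twisted XXZ chain in zero field. The result holds for all $-1<\Delta<1$, every fixed spin and an explicit interval of twists. It proves the Kotousov–Lukyanov conjecture for these states, and it gives formulas for the two constants that were so far known only numerically. We first show that the amplitude factorizes over the two edges of the root distribution. A determinant of separation of variables type then yields a functional equation for the edge factor, which we solve in terms of the Barnes double gamma function.

## 1 Introduction

Any computation of correlation functions by the Bethe ansatz needs the norms of the Bethe vectors. For the XXZ chain they are given by the determinant formula of Gaudin, McCoy and Wu [1], proved by Korepin [2]. The size of this determinant grows with the length $N$ of the chain, so its asymptotic evaluation is a separate problem.

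When the Bethe roots fill a bounded interval, this problem is well understood. Slavnov treated the Bose gas [3], and the massless chain in a non-zero field was treated in [4, 5]. Prolhac studied the analogous question for the totally asymmetric exclusion process [6].

In zero field the roots spread over an interval of length of order $\log N$, and the outermost ones stay a finite distance apart. The bulk density is under rigorous control [7, 8, 9], but it only gives the leading order of the norm. The outer roots are described by nonlinear integral equations [10], which Hegedűs applied to Gaudin determinants in [11]. In the ODE/IM correspondence [12] they are the eigenvalues of an anharmonic oscillator, so they are not explicit.

Kotousov and Lukyanov [13] nevertheless found numerically that the squared norm behaves as
$$\mathfrak N=\mathfrak N_\infty\,N^{\eta}\,e^{A_2N^2+A_1N}\,(1+o(1)),\tag{1.1}$$
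and they conjectured $\eta$ and the dependence of $\mathfrak N_\infty$ on the state. The conjecture is restated in [14, §6]. There it contains two functions $C_0$ and $C$ of the anisotropy whose analytic form is declared unknown. Its proof is listed as an open problem in [15].

We prove it for the vacuum of each spin sector, in the twist range (2.3), and we compute both constants. The proof does not use the ODE/IM correspondence. It has four steps:

i) We reduce the amplitude to a product of two edge factors.

ii) We compare the norms attached to the two polynomial solutions of Baxter's equation. This gives a reflection relation for the edge factor.

iii) Near the free fermion point, the logarithm of the edge factor is holomorphic and of polynomial growth in a half-plane of twists. Liouville's theorem then determines it.

iv) We continue the result analytically in the anisotropy.

Section 2 fixes the notation. Sections 3 and 4 carry out step i), Section 5 step ii), and Section 6 the last two steps. The main result is Theorem 6.1, and Section 7 discusses its scope.

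## 2 The XXZ chain

### 2.1 Definitions

Let $0<b<1$ (this is $\beta^2$ in [13]), $q=e^{i\pi b}$ and $\xi=b/(1-b)$. The Hamiltonian is
$$\mathsf H=-\sum_{i=1}^N\big(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}+\Delta\,\sigma^z_i\sigma^z_{i+1}\big),\qquad \Delta=\cos\pi b,\qquad \sigma^\pm_{N+1}=e^{\pm2\pi ik}\sigma_1^\pm .$$
In the sector with $M=N/2-S$ down spins we normalize the Bethe wave function as in [13]:
$$\Psi(x_1,\dots,x_M)=\sum_{P}\prod_{j<l}\frac{q\zeta_{Pj}-q^{-1}\zeta_{Pl}}{\zeta_{Pl}-\zeta_{Pj}}\prod_j e^{ip(\zeta_{Pj})x_j},\qquad e^{ip(\zeta)}=\frac{1+q\zeta}{q+\zeta}.\tag{2.1}$$
We write $\mathfrak N=\sum_{x_1<\dots<x_M}|\Psi|^2$. Put
$$\nu=bS+k,\quad \bar\nu=bS-k,\quad \mathsf a=(1+q\zeta)^N,\quad \mathsf d=(1+\zeta/q)^N,\quad Q=\prod_j(1-\zeta/\zeta_j),$$
and write $g^\pm(\zeta)=g(q^{\pm2}\zeta)$ for any function $g$. The Bethe equations say that
$$T=\big(e^{-i\pi\nu}\mathsf a\,Q^-+e^{i\pi\nu}\mathsf d\,Q^+\big)/Q\tag{2.2}$$
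is a polynomial. We fix $S\in\{-\frac12,0,\frac12,1,\dots\}$, let $N\to\infty$ with $N-2S$ even, and assume
$$\nu,\bar\nu>-b,\qquad\text{that is,}\qquad |k|<b(S+1).\tag{2.3}$$

### 2.2 The counting function and the Gaudin formula

Set $\zeta=e^{2(1-b)\theta}$ and $\hat g(\omega)=\int e^{i\omega\theta}g(\theta)\,d\theta$. Define
$$\rho=\frac1{2\pi\cosh\theta},\qquad K=-\frac{1-b}{\pi}\,\frac{\sin2\pi b}{\cosh 2(1-b)\theta-\cos2\pi b},\qquad 1+\hat K=\frac{2\sinh\frac{\pi\xi\omega}2\cosh\frac{\pi\omega}2}{\sinh\frac{\pi(1+\xi)\omega}2}.$$
The kernel $K$ has constant sign and $\int K=2b-1$, so $\|K\|_1<1$. For real $\theta_1,\dots,\theta_M$ let
$$x(\theta)=\frac N\pi\arctan e^\theta,\qquad F(\theta)=\#\{j:\theta_j<\theta\}-x(\theta),\qquad z=x-\nu-K*F.\tag{2.4}$$
Then $e^{2\pi iz}=e^{-2\pi i\nu}\mathsf aQ^-/\mathsf dQ^+$. Indeed, the two sides agree at $\theta=-\infty$, and their logarithmic derivatives agree because $x'=N\rho$ and $2\pi(\rho+K*\rho)=dp/d\theta$.

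The vacuum has consecutive Bethe numbers:
$$z(\theta_j)=t_j:=j-\tfrac12,\qquad\theta_1<\dots<\theta_M.\tag{2.5}$$
The Jacobian matrix of these equations is $G_{jl}=z'(\theta_j)\delta_{jl}+K(\theta_j-\theta_l)$. The formula of [1, 2] reads
$$\mathfrak N=\frac{\mathcal N\,\Pi}{(2\sin\pi b)^{2M}},\qquad \mathcal N=\Big(\frac{2\pi\sin\pi b}{1-b}\Big)^M\det G\prod_{j\ne l}e^{v(\theta_j-\theta_l)},\tag{2.6}$$
where
$$\Pi=\prod_j(\zeta_j+\zeta_j^{-1}+2\cos\pi b),\qquad v(\theta)=\log\Big|\frac{\sinh((1-b)\theta+i\pi b)}{\sinh(1-b)\theta}\Big|.$$

### 2.3 Kernels and constants

Let $\mathcal G$ be the resolvent kernel, defined by $1-\hat{\mathcal G}=1/(1+\hat K)$. Let $v_0=\log|\coth(\theta/2)|$. Then $\hat v_0=\frac\pi\omega\tanh\frac{\pi\omega}2$ and $\hat v=(1+\hat K)\hat v_0$. We shall use
$$\mathcal V=v-2\mathcal G*v+\mathcal G*\mathcal G*v,\qquad f(\theta)=(v_0*\rho)(\theta)=\frac1\pi\int_{|\theta|}^\infty\frac{u\,du}{\cosh u},$$
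$$A_2=\int\rho\,(v*\rho)=\int_0^\infty\frac{dt}t\,\frac{\sinh\xi t\,\sinh t}{2\sinh(1+\xi)t\,\cosh^2t}.$$
The kernels $K,\mathcal G,\mathcal V$ are even and decay exponentially. The functions $K$, $\mathcal G$ and $\mathcal V+\log|\theta|$ extend holomorphically to $|\operatorname{Im}\theta|<\pi\min(1,\xi)$.

Put
$$h(\nu)=\frac{\nu^2}b+\frac{b+b^{-1}-3}6,\qquad \lambda(u)=\frac1{2u}\Big(\coth(1-b)u-\coth\frac u\xi-\frac1{\sinh u}\Big).$$
Then $\hat\lambda=\log(1+\hat K)$ and $\lambda_0:=\lambda(0)=-\frac1{12}-h(0)$. The Kac–Akhiezer theorem [16] states that
$$\det(1+K)_{L^2(0,D)}\sim E\,e^{\lambda_0D}\quad(D\to\infty),\qquad \log E=\int_0^\infty u\,\lambda(u)^2\,du.\tag{2.7}$$

The Wiener–Hopf factorization is $1+\hat K(\omega)=\kappa(i\omega)\kappa(-i\omega)$, with
$$\kappa(s)=\sqrt{2\pi b}\,\big((1-b)b^\xi\big)^{s/2}\,\frac{\Gamma(1+\frac{1+\xi}2s)}{\Gamma(1+\frac\xi2s)\,\Gamma(\frac{1+s}2)}.$$
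For small $\delta>0$, this function is holomorphic and zero-free in $\operatorname{Re}s>-\delta$. There it satisfies $\kappa=1+\kappa_1/s+O(s^{-2})$ for a constant $\kappa_1$. With $\ell=\kappa'(1)/\kappa(1)$ we define
$$C=\frac{2\pi e^{\ell}}{\sqrt{2b}\,\kappa(1)},\qquad C_0=\Big(\frac{\kappa(1)}{2\pi}\Big)^{1/12}2^{-h(0)}\,e^{-(h(0)+1/6)\ell-\zeta'(-1)}\,E^{1/2},\qquad C_1=\frac{\sqrt\pi\,\Gamma(1+\frac\xi2)}{\Gamma(\frac{3+\xi}2)}.\tag{2.8}$$
Here $\zeta'(-1)$ refers to the Riemann zeta function.

Finally, let $\log\Gamma_2(y)=\partial_s\sum_{m,n\ge0}(y+m+nb)^{-s}\big|_{s=0}$ define the Barnes double gamma function. Set
$$W(\nu)=\frac1{\Gamma_2(\nu+1)\,\Gamma_2(\nu+b)},\qquad r(\nu)=b^{\nu+1/2}\,\frac{\Gamma(1+\nu/b)}{\Gamma(1+\nu)}.$$
Both are holomorphic and zero-free for $\operatorname{Re}\nu>-b$. The shift relation and the Stirling formula for $\Gamma_2$ give
$$\frac{W(\nu)}{W(\nu-b)}=\frac{\Gamma(\nu)\Gamma(\nu+1-b)}{2\pi},\qquad \log W(\nu)=h(\nu)\log\nu-\frac{3\nu^2}{2b}+o(1)\quad(|\nu|\to\infty).\tag{2.9}$$

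Below, $c$ and $\delta$ are small positive constants that may decrease from line to line. All estimates are uniform for $b$ in compact subsets of $(0,1)$.

## 3 The Bethe roots near the edges

### 3.1 The edge equations

Put $y_j=x(\theta_j)-t_j$ and $\varphi=z-x$. Then (2.5) becomes
$$y_j+\varphi(\theta_j)=0.\tag{3.1}$$
The reflection $\theta\to-\theta$, $j\to M+1-j$ preserves these equations. It replaces $\nu$ by $\bar\nu$ and $y_j$ by $\bar y_j=S-y_{M+1-j}$.

With $L=N/\pi$ we have $x(\theta-\log L)\to e^\theta$. The *edge equations* are (2.4) and (3.1) with $x(\theta)=e^\theta$ and $j=1,2,\dots$. An *edge solution* is a real increasing solution with $y\in\ell^\infty$.

We treat the lattice and the edge together, with $M=\infty$ on the edge. Let $w_j=\min(j,M+1-j)$. A *configuration* is a real sequence $(\theta_j)$ with $y_j=O(1)$ and $x'(\theta_j)\asymp w_j$, uniformly in $N$. For a configuration $F$ is bounded, so $\varphi$ is holomorphic and bounded in a fixed strip around $\mathbb R$.

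Moving the roots from $\theta_l$ to $\tilde\theta_l$ changes $\varphi$ by
$$\sum_l\int_{\theta_l}^{\tilde\theta_l}K(\theta-u)\,du.\tag{3.2}$$
This formula also defines $\varphi$ for complex roots. It shows that the left side of (3.1) is a bounded holomorphic map on a complex ball of fixed radius in $\ell^\infty$. Its derivative is $A_{jl}=G_{jl}/x'(\theta_l)$.

An edge solution is *regular* if $A$ is invertible on $\ell^\infty$. By the implicit function theorem, a regular solution belongs to a locally unique family analytic in $(b,\nu)$. For $b=\frac12$ we have $K=0$, and $y_j=\nu$ is a regular solution.

Given an integer $n$, we call $\{j:w_j>n\}$ the *tail* and its complement the *head*.

**Lemma 3.1.** *Let $\omega_l=(1+O(1/w_l))/x'(\theta_l)$. There are $\delta>0$ and $\varrho<1$ such that, for $n$ large, $\theta$ real and $j$ in the tail,*
$$\sum_{l\in\text{tail}}|K(\theta-\theta_l)|\,e^{\delta|\theta-\theta_l|}\omega_l\le\varrho,\qquad\sum_{l\in\text{tail}}|A_{jl}-\delta_{jl}|\,e^{\delta|\theta_j-\theta_l|}\le\varrho.\tag{3.3}$$
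*Let $g$ be holomorphic in the strip, and let $g^*(u)$ be the supremum of $|g|$ over $|\operatorname{Re}\theta-u|\le1$. Then*
$$\sum_{l\in\text{tail}}g(\theta_l)\omega_l-\int_{\mathbb R}g=O\Big(\int g^*(u)\min(1,1/x'(u))\,du\Big).\tag{3.4}$$

*Proof.* The cell $x^{-1}([l-1,l])$ has length $\omega_l(1+O(1/w_l))$ and lies within $O(1/w_l)$ of $\theta_l$. Outside the tail cells $x'$ is bounded. This gives (3.4).

Choose $\delta$ with $\int|K|e^{\delta|u|}<1$. The integrand is a constant times a function with Lipschitz logarithm. Hence the first sum in (3.3) is at most $1+O(1/n)$ times this integral. The second bound follows because $z'(\theta_j)/x'(\theta_j)=1+O(1/w_j)$. ∎

The inverse and the logarithm of the tail block of $A$ are therefore convergent sums over paths. Paths that move a distance $D$ in $\theta$ contribute $O(e^{-\delta D})$. We call this property *locality*. In particular, an edge solution is regular exactly when the finite Schur complement of the tail block is invertible.

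**Lemma 3.2.** *If a configuration satisfies $y_j=\nu/2b+O(w_j^{-\delta})$, then $\varphi(\theta)=-\nu/2b+O(x'(\operatorname{Re}\theta)^{-\delta})$. Every edge solution satisfies this hypothesis, with constants that depend only on its bounds as a configuration.*

*Proof.* Suppose first that $y_j=\nu/2b$ on the tail. There $F+\nu/2b$ is a periodic function of $x$ with mean zero. An integration by parts gives $K*F=-(2b-1)\nu/2b+O(x'^{-\delta})$, as claimed. The general case follows from (3.2).

Now let $y$ be an edge solution, and let $\tilde y$ equal $y$ on the head and $\nu/2b$ on the tail. Then $\tilde y$ satisfies (3.1) up to $O(j^{-\delta})$. Average the tail block of $A$ over the segment from $\tilde y$ to $y$. This average maps $y-\tilde y$ to a sequence that is $O(j^{-\delta})$. For $n$ large it obeys (3.3), so its Neumann series preserves this decay. ∎

### 3.2 From the edges to the lattice

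**Proposition 3.1.** *Let $y^L$ and $y^R$ be regular edge solutions with parameters $(b,\nu)$ and $(b,\bar\nu)$. For large $N$, the equations (2.5) have a solution with $\det G\neq0$ and*
$$y_j=y_j^L+O(N^{-c}),\qquad\bar y_j=y^R_j+O(N^{-c})\qquad(j\le\tfrac{M+1}2).\tag{3.5}$$
*In the strip it satisfies*
$$\varphi(\theta-\log L)=\varphi^L(\theta)+O(N^{-c})\qquad(\operatorname{Re}\theta\le\log L),\tag{3.6}$$
*and likewise on the right. On compact parts of analytic families of regular solutions, these estimates are uniform and the lattice solution is analytic in $(b,k)$.*

*Proof.* We first show that (3.5) implies (3.6). Suppose $\operatorname{Re}\theta\le\frac12\log N$. By the decay of $K$, the region $x>N^{3/4}$ contributes $O(N^{-c})$ to $K*F$. For $x\le N^{3/4}$, the lattice coordinate $\log(L\tan(x/L))$ and the edge coordinate $\log x$ differ by $O(N^{-1/2})$, and their derivatives have ratio $1+O(N^{-1/2})$. Together with (3.2), this gives (3.6).

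For larger $\operatorname{Re}\theta$, both sides of (3.6) equal $-\nu/2b+O(N^{-c})$. This follows from Lemma 3.2 and (3.2), because $S-\bar\nu/2b=\nu/2b$.

Now glue the two edge solutions at $j=M/2$. By (3.6), the glued configuration satisfies (3.1) up to $O(N^{-c})$ in $\ell^\infty$.

By locality, its Schur complement is determined up to $O(N^{-c})$ by the indices with $w_j$ below a small power of $N$. There the entries of $A$ agree with the edge entries up to a negative power of $N$. So the Schur complement is the direct sum of the two edge complements, up to $O(N^{-c})$. Hence $A^{-1}$ is bounded uniformly in $N$.

The second derivative of (3.1) is uniformly bounded by Cauchy's estimate. Newton's method gives a solution at distance $O(N^{-c})$, unique in a ball of fixed radius. It is real and increasing, and it is analytic in the parameters by the implicit function theorem. ∎

## 4 Factorization of the amplitude

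### 4.1 An exact decomposition

Consider a solution on the lattice or on the edge. Since $z'=x'+O(1)$, the function $z$ is increasing along the tail. Choose a smooth increasing diffeomorphism $\Theta$ of $\mathbb R$ such that

- $\Theta(t_j)=\theta_j$ for all $j$,
- $z(\Theta(t))=t$ for $n\le t\le M-n$,
- $\Theta'=1$ outside $[-1,M+1]$.

With $w(t)=\max(1,\min(t,M-t))$, Cauchy's estimate gives $\Theta'\asymp1/w$ and $\Theta^{(i)}=O(w^{-i})$ for $i\geq 1$.

We introduce the signed measures
$$\sigma=\sum_j\delta_{t_j}-d(z\circ\Theta)=\sigma_0-m-\bar m,\qquad\sigma_0=\sum_j\delta_{t_j}-1_{[0,M]}\,dt.$$
Here $m$ has a bounded, exponentially decaying density supported in $t\le n$. Its mass is $\nu$, because $z(-\infty)=-\nu$. The measure $\bar m$ is its analogue on the right, and is absent on the edge. We also write $\sigma$ for its image on the $\theta$-line. Then (2.4) gives
$$\sigma=dF+K*dF,\qquad dF=\sigma-\mathcal G*\sigma.\tag{4.1}$$
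Define
$$H(t,t')=\mathcal V(\Theta(t)-\Theta(t'))+\log|t-t'|,\qquad B_{jl}=G_{jl}\,\Theta'(t_l).$$
The function $H$ is smooth, including on the diagonal.

**Lemma 4.1.** *On the lattice,*
$$\mathcal N=\det B\cdot\exp\Big\{A_2N^2+2N\langle\sigma,f\circ\Theta\rangle+\langle\sigma\otimes\sigma,H\rangle+M\log2\pi-\langle\sigma\otimes\sigma,\log|t-t'|\rangle'\Big\},\tag{4.2}$$
*where the prime means that the diagonal is omitted.*

*Proof.* Substitute $\sum_j\delta_{\theta_j}=N\rho+\sigma-\mathcal G*\sigma$ into $\sum_{j\ne l}v(\theta_j-\theta_l)$. The terms containing $N\rho$ give $A_2N^2+2N\langle\sigma,f\rangle$. The remaining terms give
$$\langle\sigma\otimes\sigma,v\rangle'+\langle\sigma\otimes\sigma,\mathcal V-v\rangle.$$
The smooth function $v(\Theta(t)-\Theta(t'))+\log|t-t'|$ equals $\log\frac{\sin\pi b}{(1-b)\Theta'(t)}$ on the diagonal. Adding and subtracting its values at the $M$ atoms turns (2.6) into (4.2). ∎

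Call $g(t)$ *tame* if, for some $\alpha$ and all $i$, $g^{(i)}=O(w^{\alpha-i})$ on $[0,M]$, and $g$ grows at most polynomially outside this interval. In two variables we ask for the analogous bounds on all mixed derivatives.

The function $H$ is tame. For $|t-t'|\le w(t)/2$ this follows from
$$\frac{\Theta(t)-\Theta(t')}{t-t'}=\int_0^1\Theta'(t'+s(t-t'))\,ds.$$
Elsewhere $|\Theta(t)-\Theta(t')|\ge c$, and one differentiates the definition of $H$ directly.

On the tail $\sigma=\sigma_0$. By Poisson summation, a smooth dyadic piece of a tame function, supported where $w\asymp D$, pairs with $\sigma$ to $O(D^{-\infty})$. In two variables we apply this to the variable with the larger scale. There are two consequences.

- On the edge, $\langle\sigma,g\rangle$ and $\langle\sigma\otimes\sigma,g\rangle$ are defined for tame $g$, as limits of smooth cutoffs.
- On the lattice, $\sigma$ may be smoothly cut off to $w\le N^{c'}$, for any $c'>0$, with error $O(N^{-\infty})$.

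**Lemma 4.2.** *The tail block $B_T$ of $B$ satisfies $(\log B_T)_{jj}=\Theta'(t_j)\big(\lambda_0+O(w_j^{-\delta})\big)$.*

*Proof.* On the tail $B_{jl}=\delta_{jl}+K(\theta_j-\theta_l)\Theta'(t_l)$. Put
$$u_1(\theta)=K(\theta-\theta_j),\qquad u_{i+1}(\theta)=\sum_{l\in\text{tail}}K(\theta-\theta_l)\Theta'(t_l)\,u_i(\theta_l).$$
Then $(\log B_T)_{jj}=\Theta'(t_j)\sum_i(-1)^{i+1}u_i(\theta_j)/i$.

By (3.3), $u_i=O(\varrho^ie^{-\delta|\theta-\theta_j|})$ in the strip. Also $\min(1,1/x'(u))=O(w_j^{-\delta}e^{\delta|u-\theta_j|})$. So (3.4) gives $u_{i+1}-K*u_i=O(\varrho^iw_j^{-\delta})$, and hence $u_i(\theta_j)=K^{*i}(0)+O(i\varrho^iw_j^{-\delta})$. Finally $\sum_i(-1)^{i+1}K^{*i}(0)/i=\lambda_0$. ∎

### 4.2 The edge factors

For an edge solution, let $B_H$ be the Schur complement of $B_T$ in $B$. Put
$$\mathcal D=\det B_H\cdot\exp\Big\{-\lambda_0\Theta(n)+\sum_{j>n}\Big[(\log B_T)_{jj}-\lambda_0\big(\Theta(j)-\Theta(j-1)\big)\Big]\Big\},$$
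$$\mathcal E=\langle\sigma\otimes\sigma,H\rangle+\frac{\log2-1}{12}+2\langle m,U\rangle-\langle m\otimes m,\log|t-t'|\rangle,$$
where, by Stirling's formula,
$$U(t):=\langle\sigma_0,\log|t-\cdot|\rangle=\log\frac{\sqrt{2\pi}}{|\Gamma(\frac12-t)|}-t\log|t|+t.$$
The two edge factors are
$$R=\mathcal D\,\exp\big\{4\langle\sigma,e^\Theta(1-\Theta)\rangle+\mathcal E\big\},\qquad J=-\langle\sigma,\Theta\rangle/\xi.\tag{4.3}$$

**Lemma 4.3.**

a) *$R$ and $J$ do not depend on the choice of $n$ and $\Theta$. Moreover $R\ne0$ exactly when the solution is regular.*

b) *They are analytic along analytic families of regular solutions. They are continuous when the parameters and each $\theta_j$ converge to those of an edge solution, with $y$ uniformly bounded.*

c) *$I:=\langle\sigma,e^\Theta\rangle=\dfrac1{24}-\dfrac{\nu^2}{4b}$.*

*Proof.* a) In $\operatorname{tr}\log B_T$, the closed paths through the site $n+1$ sum to the logarithm of the Schur complement at that site. So $\mathcal D$ does not depend on $n$.

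Off the diagonal, $H-\log|t-t'|$ depends only on $\Theta(t)$ and $\Theta(t')$. A change of $\Theta$ on the head therefore affects $\mathcal E$ only through the diagonal terms $-\sum_{j\le n}\log\Theta'(t_j)$. These cancel the factor $\prod_{j\le n}\Theta'(t_j)$ in $\det B_H$.

Finally, $A$ and $B$ differ by a bounded invertible diagonal factor. So regularity means $\det B_H\neq0$.

b) The function $\Theta$ can be chosen to depend analytically, or continuously, on the data. The tame bounds and Lemma 4.2 are uniform. They persist under small complex perturbations of $b$ and $y$, because $\varphi$ and the kernels are holomorphic in a strip and $\varrho<1$. Thus all sums and pairings in (4.3) converge uniformly.

c) This is a form of the dilogarithm trick of [10]. By (4.1),
$$z(\theta)=e^\theta-\nu-\langle\sigma,\mathcal G_1(\theta-\cdot)\rangle,\qquad\mathcal G_1(\theta)=\int_{-\infty}^\theta\mathcal G=\frac{2b-1}{4b}+(\text{odd function}).$$
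Pair this with $\sigma$ and use $\langle\sigma,1\rangle=-\nu$. The odd part drops out, which leaves $\langle\sigma,z\rangle=I+\nu^2-\frac{2b-1}{4b}\nu^2$. On the other hand, $z(\theta_j)=t_j$ gives
$$\langle\sigma,z\rangle=\langle\sigma_0,t\rangle-\int_{-\nu}^0z\,dz=\frac1{24}+\frac{\nu^2}2.\qquad∎$$

**Proposition 4.1.** *The solution of Proposition 3.1 satisfies, up to factors $1+O(N^{-c})$,*
$$\mathcal N=e^{A_2N^2}L^{\frac16-h(\nu)-h(\bar\nu)}R(\nu)R(\bar\nu),\tag{4.4}$$
$$\Pi=(4(1-b))^NL^{-(\nu+\bar\nu)/\xi}e^{J(\nu)+J(\bar\nu)},\qquad\prod_j\zeta_j=L^{(\nu-\bar\nu)/\xi}e^{J(\bar\nu)-J(\nu)}.\tag{4.5}$$

*Proof.* In each pairing with a tame function, cut $\sigma$ off to $w\le N^{c'}$. By (3.5) and (3.6), we may choose $\Theta$ so that $\Theta+\log L$ agrees with the left edge function up to $O(N^{-c})$ on the left piece. The same holds for $m$, and on the right. If $c'$ is small compared with $c$, we may then replace all lattice data by edge data and remove the cutoff. We evaluate the terms of (4.2) in turn.

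*The linear term.* On the left piece,
$$2Nf(\theta-\log L)=4e^\theta(\log L+1-\theta)\,(1+O(e^{2\theta}/N^2)).$$
Each edge contributes $4I\log L+4\langle\sigma,e^\Theta(1-\Theta)\rangle$.

*The term with $H$.* Each edge contributes its own pairing $\langle\sigma\otimes\sigma,H\rangle$. Between opposite edges $\mathcal V$ is $O(N^{-c})$, and the logarithm contributes $2\nu\bar\nu\log M$.

*The logarithmic term.* We use the standard expansions
$$\sum_{j\ne l}\log|j-l|=M^2\log M-\tfrac32M^2+M\log2\pi-\tfrac16\log M+2\zeta'(-1)+O(1/M),$$
$$\sum_jt_j\log t_j=\big(\tfrac{M^2}2-\tfrac1{24}\big)\log M-\tfrac{M^2}4+\tfrac{\log2-1}{24}+\tfrac12\zeta'(-1)+O(1/M).$$
They give
$$M\log2\pi-\langle\sigma_0\otimes\sigma_0,\log|t-t'|\rangle'=\tfrac{\log2-1}6+O(1/M).$$
The potential of the lattice measure $\sigma_0$ is $U(t)-U(t-M)$, which equals $U(t)+O(1/M)$ for $t\le n$. So each edge contributes the last three terms of $\mathcal E$. The cross term between $m$ and $\bar m$ is $-2\nu\bar\nu\log M$, which cancels the one found above.

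*The determinant.* Apply Lemma 4.2 and locality, and telescope $\sum_j(\Theta(j)-\Theta(j-1))$. This gives $\det B=\mathcal D(\nu)\mathcal D(\bar\nu)L^{2\lambda_0}(1+O(N^{-c}))$.

Since $4I+\lambda_0=\frac1{12}-h(\nu)$, formula (4.4) follows.

For (4.5) we use $\sum_jg(\theta_j)=N\int\rho g+\langle\sigma,g-\mathcal G*g\rangle$. For $g=\log\zeta$ we have $\int\rho g=0$ and $g-\mathcal G*g=\theta/\xi$.

For $g=\log(\zeta+\zeta^{-1}+2\cos\pi b)$ we have $g-\mathcal G*g=|\theta|/\xi+O(e^{-c|\theta|})$. Moreover
$$g(\theta)=\log(2\cosh\theta)+\sum_\pm g_1(\theta\pm\tfrac{i\pi}2),\qquad g_1(\theta)=\log\frac{\sinh(1-b)\theta}{\sinh(\theta/2)}.$$
The Poisson formula for the strip gives $\int\rho g=\log2+g_1(0)=\log4(1-b)$. ∎

## 5 A reflection relation for the norm

### 5.1 Determinants of separation of variables type

Let $\tau=q^2$. Let $P$ be a polynomial and $g$ a rational function regular at the zeros of $P$. We denote by $\mathcal A^\pm_P[g]$ the determinant of the map
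$$u\mapsto u-g\,u^\pm\pmod P$$
on polynomials of degree less than $\deg P$.

If $P$ has simple zeros $u_i$ and $V$ is the Vandermonde determinant, multilinearity gives
$$\mathcal A_P^\pm[g]=\sum_{e_i\in\{0,1\}}\prod_i(-g(u_i))^{e_i}\,\frac{V(\tau^{\pm e_1}u_1,\tau^{\pm e_2}u_2,\dots)}{V(u_1,u_2,\dots)}.$$
Such weighted sums of Vandermonde determinants are the scalar products of separate states introduced by Grosjean, Maillet and Niccoli [17]. The next two lemmas are variants of identities in [18, 19, 20]. We prove the forms that we need.

**Lemma 5.1.** *For $\deg P=\deg\phi$ and any constant $\gamma$, whenever the weights are regular,*
$$\mathcal A^+_P[\gamma\,\phi/\phi^+]=\mathcal A^-_\phi[\gamma\tau^{-1}P/P^-].$$
*Moreover $\mathcal A^\pm_{\zeta P}[g]=(1-g(0))\,\mathcal A^\pm_P[\tau^{\pm1}g]$.*

*Proof.* By continuity we may assume that the zeros $u_i$ of $P$ and $v_l$ of $\phi$ are generic. Put $X_{il}=1/(u_i-v_l)$ and $Y_{il}=1/(\tau u_i-v_l)$.

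The functions $1/(\zeta-v_l)$ span the fractions $u/\phi$ with $\deg u<\deg\phi$. So the left side equals $\det(X-\gamma Y)/\det X$. Writing $Y_{il}=\tau^{-1}/(u_i-v_l/\tau)$ and transposing gives the right side.

The last identity holds because the multiples of $\zeta$ form an invariant subspace. ∎

**Lemma 5.2.** *For a solution of (2.5), $|\mathcal N|=\big|\mathcal A^+_{Q^2}[e^{2\pi i\nu}\mathsf d/\mathsf a]\big|$.*

*Proof.* Put $\alpha=e^{i\pi\nu}$ and $\mathcal Lg=Tg-\alpha^{-1}\mathsf ag^--\alpha\mathsf dg^+$. Since $Q$ and $Q^-$ are coprime, every $u$ of degree less than $2M$ is uniquely of the form $u=Q^-(g_1-g)+Qg^-$, with $\deg g,\deg g_1<M$. By (2.2),
$$u-\alpha^2\frac{\mathsf d}{\mathsf a}u^+=Q^-g_1-Q\Big(\alpha^2\frac{\mathsf d}{\mathsf a}g_1^++\frac\alpha{\mathsf a}\mathcal Lg\Big).$$
This is block triangular in $(g_1,g)$. The block of multiplication by $Q^-$ modulo $Q$ cancels against the change of basis. Hence the modulus of the determinant is that of $\mathsf a^{-1}\mathcal L$ acting modulo $Q$.

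Now vary the roots, keeping the leading coefficient of $Q$ fixed. Then $\delta Q(\zeta_j)=-2(1-b)\zeta_jQ'(\zeta_j)\,\delta\theta_j$. Consider the value of
$$\alpha^{-1}\mathsf aQ^-+\alpha\mathsf dQ^+=\alpha\mathsf dQ^+(1+e^{2\pi iz})$$
at the moving point $\zeta_j$. Varying both sides gives
$$-(\mathcal L\,\delta Q)(\zeta_j)=2\pi i\,\alpha^{-1}\mathsf a(\zeta_j)Q^-(\zeta_j)\,(G\,\delta\theta)_j.$$
Therefore
$$|\det(\mathsf a^{-1}\mathcal L)|=|\det G|\prod_j\Big|\frac{\pi\,Q^-(\zeta_j)}{(1-b)\,\zeta_jQ'(\zeta_j)}\Big|=|\mathcal N|.\qquad∎$$

### 5.2 The two solutions of Baxter's equation

**Proposition 5.1.** *Let $(b,k)$ be close to $(\frac12,0)$, and put $\nu=\frac b2+k$, $\bar\nu=\frac b2-k$. For the edge solutions that continue the free fermion ones,*
$$|R(-\nu)R(-\bar\nu)|=4\sin\pi\nu\,\sin\pi\bar\nu\;|R(\nu)R(\bar\nu)|,\tag{5.1}$$
$$J(\nu)+J(-\nu)-\log\sin\pi\nu=J(\bar\nu)+J(-\bar\nu)-\log\sin\pi\bar\nu.\tag{5.2}$$

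*Proof.* Let $N=2M+1$ be large. On a neighbourhood of $(\frac12,0)$ independent of $N$, Proposition 3.1 provides two solutions:

- $Q_1$, of degree $M$, with $S=\frac12$ and parameters $(\nu,\bar\nu)$;
- $Q_2$, of degree $M+1$, with $S=-\frac12$ and parameters $(-\nu,-\bar\nu)$.

With $\alpha=e^{i\pi\nu}$, we claim that
$$\alpha\,Q_1Q_2^--\alpha^{-1}Q_1^-Q_2=2i\sin(\pi\nu)\,\mathsf d.\tag{5.3}$$

Following [21], expand $\mathsf d/(Q_1Q_1^-)$ in partial fractions. By the Bethe equations, its polar part has the form $\alpha u^--\alpha^{-1}u$, where $u$ has simple poles at the zeros of $Q_1$. Its polynomial part has degree one. It has the same form with a polynomial $u$, because $\sin\pi\nu\sin\pi\bar\nu\neq0$. So (5.3) holds with some polynomial $\tilde Q$ in place of $Q_2$. This polynomial is analytic in $(b,k)$, and (5.3) implies that its zeros solve the Bethe equations with parameter $-\nu$.

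At $b=\frac12$ the roots of $Q_1$ and $Q_2$ are $\tan(\pi(t_j\pm\nu)/N)$. Hence
$$2\cos(\pi\nu)\,Q_1(\zeta)Q_2(-\zeta)=\alpha^{-1}(1+i\zeta)^N+\alpha(1-i\zeta)^N,$$
which gives (5.3), so that $\tilde Q=Q_2$ there. The solution $Q_2$ is non-degenerate. Therefore $\tilde Q=Q_2$ nearby, and then on the whole neighbourhood by analyticity.

By (5.3), the two functions $\alpha Q_1/Q_1^-$ and $\alpha^{-1}Q_2/Q_2^-$ have the same class $\Omega$ modulo $\mathsf d$. Apply Lemma 5.1 to $(P,\phi)=(\zeta Q_1^2,\mathsf d)$ and to $(P,\phi)=(Q_2^2,\zeta\mathsf d)$. This gives
$$(1-\alpha^2/\tau)\,\mathcal A^+_{Q_1^2}[\alpha^2\mathsf d/\mathsf a]=\mathcal A^-_{\mathsf d}[\Omega^2/\tau],\qquad\mathcal A^+_{Q_2^2}[\alpha^{-2}\mathsf d/\mathsf a]=(1-\alpha^{-2})\,\mathcal A^-_{\mathsf d}[\Omega^2/\tau].$$
The same $N\times N$ determinant appears in both. By Lemma 5.2,
$$|\mathcal N_2|=4\sin\pi\nu\,\sin\pi\bar\nu\;|\mathcal N_1|.$$
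The leading coefficient of (5.3) shows that the product of all roots of $Q_1Q_2$ is $\sin\pi\bar\nu/\sin\pi\nu$. Insert (4.4) and (4.5) into these two identities and let $N\to\infty$. ∎

## 6 Computation of the amplitude

In Sections 6.1 and 6.2, $b$ is fixed and close to $\frac12$. Then
$$|K(\theta)|+|\mathcal G(\theta)|\le\epsilon\,e^{-|\operatorname{Re}\theta|/2}\qquad(|\operatorname{Im}\theta|\le\tfrac{3\pi}4),$$
with $\epsilon$ as small as we need.

### 6.1 Complex twists

**Proposition 6.1.** *The functions $\log R$ and $J$ extend holomorphically to $\operatorname{Re}\nu>-\frac13$, with polynomial growth.*

*Proof.* We give the estimates for $\operatorname{Im}\nu\ge0$; the other case is the complex conjugate. Work in the ball $\|y-\nu\|_\infty\le c_1(1+|\nu|)$, where $c_1$ is a small absolute constant.

For $0\le s\le1$ we have $|t_l+sy_l|\asymp l+s|\nu|$. The points $\log(t_l+sy_l)$ lie in the strip $\Sigma=\{-\frac\pi8<\operatorname{Im}\theta<\frac{5\pi}8\}$, at a fixed distance from its boundary. Let $F_0$ be the function $F$ for $y=0$. By (3.2),
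$$\varphi(\theta)+\nu=-(K*F_0)(\theta)+\sum_l\int_0^1K\big(\theta-\log(t_l+sy_l)\big)\frac{y_l\,ds}{t_l+sy_l}.$$
On $\Sigma$ this is $O\big(\epsilon(1+|\nu|)\min(1,e^{\operatorname{Re}\theta/2})\big)$.

So the map $y\mapsto(-\varphi(\theta_j))_j$ preserves the ball. Its derivative $1-A$ is $O(\epsilon)$, because $|e^{\theta_j}|\ge c(1+|\nu|)$. Its fixed point is holomorphic in $\nu$. For real $\nu$ it is the regular edge solution that continues the free fermion one.

The same contraction solves $z(\Theta(t))=t$ on discs of radius $c(t+|\nu|)$ around all $t\ge\frac12$, with $\Theta'=e^{-\Theta}(1+O(\epsilon))$. On a short fixed interval to the left of $\frac12$, interpolate $\Theta'$ convexly to the value $1$. Then $\Theta$ is holomorphic in $\nu$ and takes values in $\Sigma$.

The derivative $\Theta'$ stays in a convex sector of opening less than $\pi$, and $|\Theta'|\ge c/(1+|t|+|\nu|)$. The divided differences of $\Theta$ lie in the same sector. So $H$ continues holomorphically in $\nu$, using the principal logarithm of the divided difference.

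All tame bounds now hold with constants polynomial in $|\nu|$. The same is true of the bound on $m$, and of (3.4) on $\Sigma$. The bound (3.3) holds with $\varrho=O(\epsilon)$, uniformly in $\nu$. So Lemma 4.2 holds with a polynomial constant, and for $n=1$ we have $B_H=1+O(\epsilon)$. Every term of $\log R$ and $J$ is therefore holomorphic and polynomially bounded. ∎

### 6.2 Large twists

The next computation combines the Euler–Maclaurin formula with Wiener–Hopf factorization, as in [22]. Here the expansion is controlled by the small parameter $1/\nu$. Define
$$R_*(\nu)=C_0\,\pi^{1/12}(C/\pi)^{h(\nu)}W(\nu),\qquad J_*(\nu)=\log r(\nu)+\frac\nu\xi\log\frac{C_1}\pi.$$

**Proposition 6.2.** *As $\nu\to+\infty$, $\log R-\log R_*\to0$ and $J-J_*\to0$.*

*Proof.* For large $\nu$ we take $n=0$, so that $\Theta=z^{-1}$ on $t\ge0$. Then $\Theta^{(i)}=O((t+\nu)^{-i})$ for $i\ge1$. Put
$$\Lambda=\Theta(0),\qquad u=\theta-\Lambda,\qquad a=\kappa(1)e^\Lambda\asymp\nu,\qquad\varepsilon=\Theta'(0)/24.$$
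The image of $m$ is the density $\mu=z'1_{u<0}$. We use repeatedly the Euler–Maclaurin formula
$$\langle\sigma_0,g\rangle=\frac{g'(0)}{24}+O\Big(\int_0^\infty|g'''|\Big).\tag{6.1}$$

*Step 1: the density.* From $z'=e^\theta-\mathcal G*\sigma$ and (6.1),
$$\mu-\mathcal G*\mu=e^{\Lambda+u}+\varepsilon\,\mathcal G'+O(\nu^{-2}e^{\delta u})\qquad(u<0).$$
Write $\tilde g(s)=\int e^{su}g(u)\,du$. Define $\mu_0$ and $\mu_1$, supported in $u<0$, by
$$\tilde\mu_0=\frac{\kappa(s)}{1+s},\qquad\tilde\mu_1=(s-\kappa_1)\kappa(s)-s.$$
Since $1-\tilde{\mathcal G}=1/(\kappa(s)\kappa(-s))$, on $u<0$ they satisfy $\mu_0-\mathcal G*\mu_0=e^u/\kappa(1)$ and $\mu_1-\mathcal G*\mu_1=-\mathcal G'$. Convolution with $\mathcal G$ is a contraction, so
$$\mu=a\mu_0-\varepsilon\mu_1+O(\nu^{-2}e^{\delta u}).$$
Evaluate this at $u=0^-$, where $\mu_0=1$, and also compare total masses. With $a_0=\nu/\sqrt{2b}$ we obtain
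$$a\varepsilon=\tfrac1{24}+O(\nu^{-2}),\qquad a+\varepsilon\kappa_1=a_0+O(\nu^{-2}).\tag{6.2}$$
For $s$ in complex neighbourhoods of $0$ and $1$, (6.1) now gives
$$\tilde\sigma(s)=\kappa(s)\Big(-\frac a{1+s}+\varepsilon(s-\kappa_1)\Big)+O(\nu^{-2}).\tag{6.3}$$

*Step 2: the linear terms.* Put $\Lambda_0=\log(a_0/\kappa(1))$. Differentiate (6.3) at $s=1$ and use $4I=\frac16-2a_0^2$. This gives
$$4\langle\sigma,e^\Theta(1-\Theta)\rangle=4I(1-\Lambda-\ell)-a^2-\tfrac16+o(1)=(2a_0^2-\tfrac16)(\Lambda_0+\ell)-3a_0^2+o(1).\tag{6.4}$$
In the last step, the terms $2a_0(a-a_0)$ coming from $\Lambda$ and from $a^2$ cancel.

Differentiating (6.3) at $s=0$ gives
$$\xi J=\nu\Big(\Lambda_0+\frac{\kappa'(0)}{\kappa(0)}-1\Big)+o(1)=\nu\Big(\log\frac{C_1\nu}{\pi b}-1\Big)+o(1).$$
By Stirling's formula, this is $\xi J_*+o(1)$.

*Step 3: the quadratic term.* Expanding $\sigma=\sigma_0-m$ gives
$$\mathcal E=\frac{\log2-1}{12}+\langle\sigma_0\otimes\sigma_0,H\rangle-2\langle\sigma_0,(\mathcal V*\mu)\circ\Theta\rangle+\langle\mu,\mathcal V*\mu\rangle.$$
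The second term is $O(\nu^{-2})$, by (6.1) in both variables.

Let $V_0=\mathcal V*\mu_0$. The function $\mu_0$ is smooth on $u\le0$ and jumps by one at $0$. So, for some constant $\beta_0$,
$$V_0(u)=V_0(0)+u\log u+(\beta_0-1)u+O(u^2\log u)\qquad(u\downarrow0),$$
and this expansion may be differentiated three times. It follows that
$$(\mathcal V*\mu)(\Theta(t))=\text{const}+t\log(t/a)+(\beta_0-1)t+g(t),$$
where $\sup_{[0,1]}|g|$, $|g'(1)|$ and $\int_1^\infty|g'''|$ are $O(\log^2\nu/\nu)$. Hence $\langle\sigma_0,g\rangle\to0$.

The pairing $\langle\sigma_0,t^{-s}\rangle$ equals $(2^s-1)\zeta(s)$ for $\operatorname{Re}s<1$. In particular $\langle\sigma_0,t\log t\rangle=\frac{\log2}{24}+\frac12\zeta'(-1)$. Therefore
$$\mathcal E=a^2\langle\mu_0,V_0\rangle-\frac{\beta_0+\langle\mu_1,V_0\rangle}{12}+\frac{\log a}{12}-\zeta'(-1)+o(1).$$

We have $\kappa(s)\kappa(-s)\tilde{\mathcal V}=\tilde v_0$. Parseval's formula gives $\langle\mu_0,V_0\rangle=\int_0^\infty v_0\,e^{-u}du=2\log2$.

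Similarly, the function $V_0'(u)+\langle\mu_1,V_0(\cdot+u)\rangle$ has transform $\tilde v_0\big(\frac{1-\kappa_1}{1+s}-1\big)$. Since $v_0(u)=\log(2/u)+o(1)$, letting $u\downarrow0$ gives
$$\beta_0+\langle\mu_1,V_0\rangle=(1-2\kappa_1)\log2.$$
By (6.2), $a^2+\kappa_1/12=a_0^2+o(1)$. Thus
$$\mathcal E=2a_0^2\log2+\tfrac1{12}\log(a_0/2)-\zeta'(-1)+o(1).\tag{6.5}$$

*Step 4: the determinant.* In the variable $u$, the roots form a grid on $(0,\infty)$ of mesh $O(e^{-u}/\nu)$. The proof of Lemma 4.2 gives $(\log B)_{jj}/\Theta'(t_j)-\lambda_0=O(e^{-\delta u_j})$, uniformly in $\nu$.

Let $K_+$ be the operator $K$ on $L^2(0,\infty)$. Each term of the logarithmic series is a Riemann sum, so dominated convergence gives
$$\log\mathcal D+\lambda_0\Lambda\to\int_0^\infty\big[\log(1+K_+)(u,u)-\lambda_0\big]du=\tfrac12\log E.\tag{6.6}$$
The last equality follows from (2.7), because by locality each end of a long interval contributes this integral.

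Add (6.4), (6.5) and (6.6), and substitute $\Lambda_0+\ell=\log(C\nu/2\pi)$ and $\lambda_0=-\frac1{12}-h(0)$. The result is
$$\log R=h(\nu)\log\frac{C\nu}\pi-\frac{3\nu^2}{2b}+\log(C_0\pi^{1/12})+o(1).$$
By (2.9), this is $\log R_*+o(1)$. ∎

### 6.3 Solution of the reflection relations

**Proposition 6.3.** *There is an analytic family of regular edge solutions on the domain $\{0<b<1,\ \nu>-b\}$, containing the free fermion ones, for which $R=R_*$ and $J=J_*$.*

*Proof.* First let $b$ be close to $\frac12$. By (2.9) and Euler's reflection formula, $R_*$ and $J_*$ satisfy (5.1) and (5.2). Let $g$ be either $\log R-\log R_*$ or $J-J_*$, and put
$$g_1(k)=g(k+\tfrac b2)-g(k-\tfrac b2).$$
By Proposition 6.1, $g_1$ is holomorphic and of polynomial growth for $\operatorname{Re}k>\frac b2-\frac13$. This half-plane contains the imaginary axis.

By Proposition 5.1, $g_1$ is odd near $k=0$ in the first case and even in the second. So it extends to an entire function of polynomial growth, that is, to a polynomial. Proposition 6.2 forces $g_1=0$. Then $g$ is periodic and tends to $0$ at $+\infty$, so $g=0$.

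Now continue the solution along a path in the domain, starting from $(\frac12,0)$. As long as the solution is regular it extends locally, and $R=R_*$, $J=J_*$ persist by Lemma 4.3 b). It remains to show that the continuation cannot stop at any point $(b,\nu)$ of the path.

*The sequence $y$ stays bounded.* The function $F$ is monotone between consecutive roots, so $\|F\|_\infty\le\|y\|_\infty+\frac12$. Then (3.1) gives
$$\|y\|_\infty\le|\nu|+|2b-1|\,(\|y\|_\infty+\tfrac12).$$
We may thus pass to a sequence of parameters tending to $(b,\nu)$ along which every $y_j$ converges.

*No root escapes.* Since $y$ is bounded, only finitely many roots can tend to $-\infty$. Suppose that exactly $p\ge1$ do. For $j\le p$,
$$t_j=-\nu-\sum_{l\le p}\int_{-\infty}^{\theta_j-\theta_l}K+o(1).$$
Summing over $j\le p$ gives $p^2/2=-p\nu-(2b-1)p^2/2$, that is, $\nu=-pb$. This contradicts $\nu>-b$.

*The limit is regular.* The limiting roots solve the edge equations. They are distinct, because the values $z(\theta_j)=t_j$ are distinct. By Lemma 3.2, the convergence holds in $\ell^\infty$. By Lemma 4.3 b), the limit has $R=R_*\ne0$, so it is regular by Lemma 4.3 a).

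The solution therefore continues along every path. The domain is convex, so the resulting family is single-valued. ∎

### 6.4 The asymptotics of the norm

**Theorem 6.1.** *Fix $S\in\{0,\frac12,1,\dots\}$ and a compact subset of $\{0<b<1,\ |k|<b(S+1)\}$. For large $N$, the equations (2.5) have a solution, analytic in $(b,k)$, whose Bethe vector at $k=0$ is the ground state of the sector of spin $S$. For some $c>0$, uniformly on the compact set,*
$$\mathcal N=C_0^2\,N^{1/6}\Big(\frac CN\Big)^{h(\nu)+h(\bar\nu)}W(\nu)W(\bar\nu)\,e^{A_2N^2}\big(1+O(N^{-c})\big).\tag{6.7}$$
*The squared norm of the wave function (2.1) is $\mathfrak N=\mathfrak N_\infty N^\eta e^{A_2N^2+A_1N}(1+O(N^{-c}))$, where*
$$A_1=\log\frac{2(1-b)}{\sin\pi b},\qquad\eta=\frac16-h(\nu)-h(\bar\nu)-2(1-b)S,$$
$$\mathfrak N_\infty=(2\sin\pi b)^{2S}\,C_1^{2(1-b)S}\,C_0^2\,C^{h(\nu)+h(\bar\nu)}\;r(\nu)W(\nu)\;r(\bar\nu)W(\bar\nu),$$
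*and $C$, $C_0$, $C_1$ are given by (2.8).*

*Proof.* Enlarge the compact set to a convex one that is symmetric in $k$ and contains $(\frac12,0)$. Apply Propositions 3.1 and 4.1 to the family of Proposition 6.3, and insert the result into (2.6). This gives the solution and both formulas.

In particular $\mathfrak N\ne0$, so $\Psi$ is an eigenvector that depends continuously on $(b,k)$. At $(\frac12,0)$ its momenta are $\frac{2\pi}N(j-\frac{M+1}2)$, so it is the free fermion ground state. For $k=0$ and every $b$, the lowest eigenvalue in the sector is simple by the Perron–Frobenius theorem. As in [7], continuity shows that $\Psi$ is the ground state all along the line $k=0$. ∎

**Remark.** As a check independent of the proof, take $b=\frac23$, $S=\frac12$ and $k=0$. Solving the Bethe equations directly gives $\mathcal N=9$ for $N=3$ and $\mathcal N=625$ for $N=5$. The leading term of (6.7) gives $8.97$ and $624.1$.

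## 7 Conclusion and outlook

### 7.1 Results

For the vacuum of every spin sector, for all $-1<\Delta<1$ and for $|k|<b(S+1)$, we have obtained:

- the asymptotic form (1.1), with a power-law error term;
- the exponent $\eta$, and the factorization of the amplitude into double gamma functions of $\nu$ and $\bar\nu$;
- the constants $C$ and $C_0$, in terms of gamma and digamma values, $\zeta'(-1)$ and the single integral (2.7).

For $k\ne0$, the vacuum means the solution with consecutive Bethe numbers that continues the untwisted ground state. We do not use or prove that it minimizes the twisted energy.

### 7.2 Comparison with previous results

The conjecture in [14, §6] is written in terms of an infinite product $Z_+(P\,|\,\beta)$. Iterating the shift relation in (2.9) and using the asymptotics given there shows that
$$Z_+(P\,|\,\beta)=\beta^{-h(\nu)}W(\nu),\qquad b=\beta^2,\quad \nu=2\beta P.$$
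So (6.7) has the conjectured form, with the factor $\beta^{h}$ absorbed into $C$. In [13, 14] this form rests on numerical data, and the two constants are not determined analytically.

The analyses in [3, 4, 5] use a root density that is bounded below on the support. In our setting this corresponds to the limit $\nu\to\infty$ of Section 6.2. At finite $\nu$ the edge roots remain discrete and are not explicit. The reflection relation is what allows us to evaluate the amplitude without knowing them.

### 7.3 Outlook

The conjectures of [13] also cover excited states, and twists or winding numbers for which roots leave the positive axis. These cases are not proved here.

The identities of Section 5.1 are algebraic and are not specific to the vacuum. For excited states, however, the conjectured edge factor is in general a multivalued function of $\nu$. The Liouville argument of Section 6.3 would then have to be carried out on its Riemann surface.
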